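\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,mathtools}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\OO}{{\mathcal O}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Lin}{Lin}
\DeclareMathOperator{\Res}{Res}

\keywords{weighted hypersurfaces, linear automorphisms, gonality, K3 surfaces}
\subjclass[2020]{14J50, 14J70, 14H37, 14J28}

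\title{Isomorphisms of weighted projective hypersurfaces in every dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine all weights and degrees for which every automorphism of every well-formed quasismooth complex weighted hypersurface extends to the ambient space. This completes a theorem of Esser, which left out curves and K3 surfaces. The exceptions are the families of elliptic curves and K3 surfaces, and the curves of degree $e(ke-1)$ in $\PP(1,e,ke-1)$. We prove the extension theorem for isomorphisms and in every characteristic. We also extend it to singular integral curves, and give an exact criterion for weighted complete intersections of dimension at least two with arbitrary singularities.
\end{abstract}
\maketitle

\section{Introduction}

A smooth hypersurface of degree at least $3$ in projective space almost always remembers its embedding. By theorems of Grothendieck \cite{SGA2}, Matsumura and Monsky \cite{MM}, and Chang \cite{Chang}, its automorphisms are projective transformations unless it is a cubic curve or a quartic surface. In this paper, we find the corresponding list of exceptions for weighted projective space.

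Let $S$ be a polynomial ring whose variables have positive weights $a_0,\ldots,a_{n+1}$, so that $\PP(a_0,\ldots,a_{n+1}) = \Proj(S)$. An isomorphism between hypersurfaces in two such spaces is {\it linear} if it comes from a graded isomorphism of the polynomial rings. Esser \cite[Theorem 2.1]{Esser} proved that isomorphisms of well-formed quasismooth complex hypersurfaces of dimension $n$, other than linear cones, are linear if $n \geq 3$, or if $n = 2$ and the canonical class is non-trivial. This built on work of Przyjalkowski and Shramov \cite{PrS}. He also observed that the statement fails for some K3 surfaces and for some curves of arbitrarily large genus. Subsequent work has studied the size and finiteness of automorphism groups and the orders of their elements \cite{EL,YYZ,BN,LP}. To our knowledge, Esser's theorem has remained the most general result on linearity.

We prove that linearity holds in every dimension $n \geq 1$ and every characteristic, apart from the hypersurfaces of degree $d$ of the following two types:
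\begin{enumerate}
    \item[(A)] $n \leq 2$ and $d = a_0 + \cdots + a_{n+1}$;
    \item[(B)] $n = 1$, the weights are $1,e,ke-1$ in some order, and $d = e(ke-1)$, for integers $e \geq 2$ and $k \geq 1$ with $ke \geq 3$.
\end{enumerate}
Over $\C$, no family can be removed from this list (Theorem \ref{main}).

The paper is organized by dimension. Section \ref{linearity} states the main theorem and treats $n \geq 2$. There we give a necessary and sufficient condition for linearity which applies to weighted complete intersections with any singularities (Theorem \ref{higher}). It shows that quasismoothness is needed only in codimension $2$, and an example shows that it is needed there.

Section \ref{curves} treats curves. Here the Picard group has torsion, so the methods used in higher dimensions are unavailable. We describe all isomorphisms between well-formed integral weighted plane curves of arithmetic genus at least $2$, smooth or not (Theorem \ref{curvetheorem} and Corollary \ref{allcurves}).

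Section \ref{K3} treats Reid's $95$ families of K3 surfaces. In each family, isomorphisms of the very general member are linear, while the members with a non-linear automorphism of infinite order are dense (Theorem \ref{K3theorem}).

\subsection{Background on Weighted Complete Intersections} \label{background}

We work over an algebraically closed field $\Bbbk$ of any characteristic unless we say otherwise. General references are \cite{Dolgachev,IF}.

A weighted projective space $\PP = \Proj(S)$ is {\it well-formed} if the weights have no common factor after any one of them is omitted. We always assume this. The sheaf $\OO(1)$ is then invertible on the smooth locus $\PP^\circ$, it generates $\Pic(\PP^\circ)$, and $H^0(\PP^\circ,\OO(j)) = S_j$. In particular, every isomorphism of well-formed weighted projective spaces comes from a graded isomorphism of polynomial rings (compare \cite[Lemma 1.3]{Esser}).

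A {\it weighted complete intersection} is a subscheme $X = \Proj(R) \subset \PP$, where $R$ is the quotient of $S$ by a regular sequence of homogeneous polynomials $f_j$ of positive degrees $d_j$. We assume that $n = \dim X \geq 1$. We call $X$ a {\it linear cone} if one of the variables occurs as a monomial in some $f_j$. We call it {\it well-formed} if the complement of $X^\circ \coloneqq X \cap \PP^\circ$ has codimension at least $2$ in $X$. Let $C_X = \Spec(R)$ be the affine cone and $q \colon C_X \setminus \{0\} \to X$ the projection. Then $X$ is {\it quasismooth at} a point $\xi$ if $C_X$ is regular along $q^{-1}(\xi)$, and {\it quasismooth} if this holds at all points. Linear isomorphisms are defined as for hypersurfaces, and $\Lin(X) \subset \Aut(X)$ is the group of linear automorphisms.

Suppose that $X$ is well-formed, and write $L$ for the line bundle $\OO(1)|_{X^\circ}$. Adjunction on $\PP^\circ$ gives
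$$\omega_{X^\circ} \cong L^r, \qquad r \coloneqq \sum_j d_j - \sum_i a_i.$$
Call an open subset {\it big} if its complement has codimension at least $2$. If $U \subset X^\circ$ is big in $X$, then $q^{-1}(U) = \Spec_U \bigoplus_{j \in \Z} L^j$ is big in $C_X$. Since $C_X$ is Cohen--Macaulay, it follows that
\begin{equation} \label{sectionring}
R = \bigoplus_{j \in \Z} H^0(U,L^j).
\end{equation}
In particular, negative powers of $L|_U$ have no nonzero sections, so $L|_U$ has infinite order.

When we have a second weighted complete intersection $X'$, the corresponding objects carry primes. The next lemma is the concluding step of the proof of \cite[Theorem 2.1]{Esser}, in the generality we need.

\begin{lemma} \label{criterion}
Let $g \colon X' \to X$ be an isomorphism of well-formed weighted complete intersections which are not linear cones. Then $g$ is linear if and only if $g^*L \cong L'$ on a big open subset.
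\end{lemma}

\begin{proof}
The condition is clearly necessary. If it holds, then \eqref{sectionring} gives a graded isomorphism $R \to R'$. It induces $g$ on a big open set, which is schematically dense, and hence everywhere. Lift it to a graded homomorphism $S \to S'$ by lifting the images of the variables. Write $\mathfrak{m}$ for the irrelevant ideal of any of these rings. As there are no linear cones, $S \to R$ and $S' \to R'$ are bijective on $\mathfrak{m}/\mathfrak{m}^2$. The same is therefore true of $S \to S'$. So $S \to S'$ is a surjection of polynomial rings of equal dimension, hence an isomorphism.
\end{proof}

\section{Linearity of Isomorphisms} \label{linearity}

In ordinary projective space, the hypersurfaces of type (A) are the two classical exceptions, and type (B) does not occur. Our main theorem therefore contains the classical result in its entire range.

\begin{theorem} \label{main}
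Let $X \subset \PP(a_0,\ldots,a_{n+1})$ and $X' \subset \PP(a_0',\ldots,a_{n+1}')$ be well-formed quasismooth hypersurfaces of dimension $n \geq 1$ over $\Bbbk$ which are not linear cones. If neither has type {\rm (A)} or {\rm (B)}, then every isomorphism $X' \to X$ is linear. In particular, if $X' \cong X$, then the degrees agree and the weights agree up to order.

Conversely, every nonempty family of well-formed quasismooth complex hypersurfaces of type {\rm (A)} or {\rm (B)} has a member $X$ with $\Lin(X) \neq \Aut(X)$.
\end{theorem}

Here a {\it family} consists of all such hypersurfaces with given weights and degree. In dimension at least $2$, the first assertion is a case of the following criterion.

\begin{theorem} \label{higher}
Let $g \colon X' \to X$ be an isomorphism of well-formed weighted complete intersections of dimension $n \geq 2$ which are not linear cones. Identify $X'$ with $X$ by $g$, and regard $L$ and $L'$ as line bundles on $U = X^\circ \cap X'^\circ$. Then $g$ is linear if and only if both of the following hold:
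\begin{enumerate}
    \item if $n = 2$, then $L^i \cong L'^j$ for some nonzero integers $i,j$;
    \item at each point $\xi \in X$ of codimension $2$, either
    \begin{enumerate}
        \item $X$ and $X'$ are both quasismooth, or
        \item $L$ and $L'$ generate the same subgroup of $\Pic(\Spec(\OO_{X,\xi}) \setminus \{\xi\})$.
    \end{enumerate}
\end{enumerate}
Condition {\rm (1)} always holds when $r \neq 0$.
\end{theorem}

\begin{remark}
\begin{enumerate}
    \item Condition (2) holds for every $g$ if $X$ and $X'$ are quasismooth outside subsets of codimension at least $3$. It also holds for every $g$ if both meet the singular loci of their ambient spaces in codimension at least $3$. In the latter case they may even be reducible or non-reduced, as in Grothendieck's theorem for ordinary projective space.
    \item For quasismooth complex complete intersections, the theorem already follows from Esser's argument and the results on class groups in \cite[Section 2]{PrS}, which rest on work of Okada and Robbiano. Those arguments use the local Picard group at the vertex of the cone. We use it at every point of the cone.
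\end{enumerate}
\end{remark}

We need two results about the punctured spectrum $T$ of a Noetherian local complete intersection ring $A$. If $\dim A \geq 4$, then $\Pic(T) = 0$ \cite[Expos\'e XI, Th\'eor\`eme 3.13]{SGA2}. If $\dim A \geq 3$, then $\Pic(T)$ is torsion-free. The second statement was conjectured by Gabber, and proved by Dao \cite{Dao} for hypersurfaces and by \v{C}esnavi\v{c}ius and Scholze \cite[Theorem 1.1.3]{CS} in general.

\begin{proof}[Proof of Theorem \ref{higher}]
If $r \neq 0$, then $L^r \cong \omega_U \cong L'^{r'}$, and $r' \neq 0$ since $L$ has infinite order. This proves the last assertion. If $g$ is linear, then (1) and (2)(b) hold.

Now assume (1) and (2). Let $\iota \colon q^{-1}(U) \to C_X$ be the inclusion and put $\mathcal{M} = \iota_* q^* L'$. We claim that $\mathcal{M}$ is invertible. Because $C_X$ is Cohen--Macaulay, a line bundle on an open set $W \subset C_X$ is the pushforward of its restriction to $W \cap q^{-1}(U)$, so it is determined by that restriction.

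Let $V$ be the largest open set on which $\mathcal{M}$ is invertible, and suppose that $\eta$ is a generic point of $C_X \setminus V$. Then $\eta$ has codimension at least $2$, and $\mathcal{M}$ restricts to a line bundle $\mathcal{M}_T$ on the punctured spectrum $T$ of $\OO_{C_X,\eta}$. We check that $\mathcal{M}_T$ is trivial.
\begin{itemize}
    \item Suppose $\eta$ has codimension $2$. It is not the vertex, and $\xi = q(\eta)$ has codimension $2$, since $\xi \notin U$ and the fibers of $q$ are curves. In case (a), $\OO_{C_X,\eta}$ is regular, so $\Pic(T) = 0$. In case (b), $L'$ is a power of $L$ on the intersection of $U$ with a neighborhood of $\xi$. As $q^*L$ is trivial, so is $\mathcal{M}_T$.
    \item Suppose $\eta$ has codimension at least $3$ and is not the vertex. A positive power of $L'$ extends to a line bundle on all of $X$, and its pullback is trivial near $\eta$. Thus $\mathcal{M}_T$ is torsion, hence trivial.
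    \item Suppose $\eta$ is the vertex. If $n \geq 3$, then $\Pic(T) = 0$. If $n = 2$, then $\mathcal{M}_T$ is torsion by (1), hence trivial.
\end{itemize}
A trivialization of $\mathcal{M}_T$ spreads out to $W \cap V$ for some neighborhood $W$ of $\eta$. Pushing forward gives $\mathcal{M}|_W \cong \OO_W$. This contradicts $\eta \notin V$ and proves the claim.

The graded $R$-module $H^0(C_X,\mathcal{M}) = \bigoplus_j H^0(U,L' \otimes L^j)$ is thus projective of rank one. By the graded Nakayama lemma it is free on a homogeneous generator, which trivializes some $L' \otimes L^j$. So $L'$ is a power of $L$, and by symmetry $L$ is a power of $L'$. Since $L$ has infinite order, $L' \cong L^{\pm 1}$. The sign is positive by \eqref{sectionring}, and Lemma \ref{criterion} applies.
\end{proof}

The main theorem now follows from the results of the next two sections, whose proofs do not depend on it.

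\begin{proof}[Proof of Theorem \ref{main}]
For $n \geq 2$, the first assertion follows from Theorem \ref{higher}. For $n = 1$, we have $X = X^\circ$, so $X$ is smooth, and it is connected by \eqref{sectionring}. If $r > 0$, apply Theorem \ref{curvetheorem}. If $r < 0$, then $X$ and $X'$ are plane conics, as we note at the start of Section \ref{curves}. Both $L$ and $L'$ are then $\OO_{\PP^1}(2)$, and Lemma \ref{criterion} applies.

For the converse, a curve of type (A) has genus $1$, and only finitely many translations preserve the ample bundle $L$. Type (B) is Example \ref{typeBexample}, and surfaces of type (A) are covered by Theorem \ref{K3theorem}.
\end{proof}

Quasismoothness in codimension $1$ is not enough, even for automorphisms of hypersurfaces of large dimension.

\begin{example}
Let $\operatorname{char} \Bbbk \neq 2$ and $n \geq 2$. Give $s,x_1,\ldots,x_n,t$ the weights $1,2,\ldots,2,3$, and let
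$$X = \{t^2 = x_1(s^4 + x_1^2 + \cdots + x_n^2)\} \subset \PP(1,2,\ldots,2,3).$$
This sextic is well-formed and has $r = 2-2n \neq 0$. Its cone is singular exactly along $t = x_1 = s^4 + x_2^2 + \cdots + x_n^2 = 0$, a subset of codimension $2$. The even part of $R$ is generated by $x_0 = s^2$, $x_1,\ldots,x_n$ and $y = st$, with the single relation
$$y^2 = x_0x_1(x_0^2 + x_1^2 + \cdots + x_n^2).$$
Exchanging $x_0$ and $x_1$ gives an automorphism of $X$ which moves the divisor $\{s = 0\}$. It is not linear, because $s$ spans $S_1$.
\end{example}

\section{Weighted Plane Curves} \label{curves}

Let $X \subset \PP = \PP(a,b,c)$ be a well-formed integral curve of degree $d$, with coordinates $x,y,z$ of weights $a \leq b \leq c$. The weights are pairwise coprime. The curve avoids the coordinate point of each weight greater than $1$, so every weight divides $d$. Write
$$N = abc, \qquad d = mN, \qquad r = d-a-b-c.$$
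Then $L$ is a line bundle of degree $m$ on $X$, we have $\omega_X \cong L^r$, and $H^0(X,L^j) = S_j$ for $j < d$. The arithmetic genus is at least $2$ exactly when $r > 0$. If $r < 0$, then either $m = a = b = 1$ and $X$ is a linear cone, or $X$ is a conic in $\PP^2$.

\begin{theorem} \label{curvetheorem}
Let $X \subset \PP(a,b,c)$ and $X' \subset \PP(a',b',c')$ be well-formed integral curves of arithmetic genus at least $2$. If neither has type {\rm (B)}, then every isomorphism $X' \to X$ is linear.
\end{theorem}

\begin{remark}
\begin{enumerate}
    \item The case of two curves in $\PP^2$ goes back to Noether; see \cite{Chang,Hartshorne}. Smooth curves with $m = a = 1$ are those with a point whose Weierstrass semigroup is $\langle b,c \rangle$. In characteristic zero, Castryck and Cools \cite{CC} showed that the curve determines $b$ and $c$, and they also consider the recovery of the weights for other curves of degree $abc$. Coppens \cite{Coppens} showed that the point is unique unless $c \equiv -1 \pmod b$ or $c = b+1$. These results give the theorem for smooth complex curves with $m = m' = a = a' = 1$. Coppens's exceptions are exactly type (B), so the theorem says that no further exceptions arise for any weights and degree.
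    \item For smooth curves on toric surfaces in characteristic zero, pencils of minimal degree were determined by Kawaguchi \cite{Kawaguchi} and in \cite{CC}. Step 1 below gives a separate argument which allows singular curves and any characteristic. In Step 2 we use the idea from \cite{CC} that the rows of the Newton polygon encode the scrollar invariants of such a pencil.
\end{enumerate}
\end{remark}

\begin{proof}[Proof of Theorem \ref{curvetheorem}]
Identify $X'$ with $X$. By Lemma \ref{criterion}, we must show that $L \cong L'$. There are three steps.
\begin{enumerate}
    \item[{\bf Step 1}:] Find the finite morphisms $X \to \PP^1$ of least degree.
    \item[{\bf Step 2}:] Extend the identity of $X$ to a birational map $\PP \dashrightarrow \PP'$ compatible with the adjoint linear systems.
    \item[{\bf Step 3}:] Recover $L$ from the surface defined by the adjoint system.
\end{enumerate}

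\noindent {\bf Step 1}: We first lift morphisms of small degree to $\PP$. The method is the vector bundle construction of Lazarsfeld \cite{Lazarsfeld}. Passing to a cover by $\PP^2$ lets us use Schwarzenberger's Riemann--Roch argument in place of Bogomolov's theorem.

\begin{lemma} \label{lifting}
Let $\phi \colon X \to \PP^1$ be a finite morphism of degree $\delta$, where $4N\delta < d^2$. Then $\phi = P/Q$ for coprime $P,Q \in S_j$, where $0 < j < d/2$. The scheme $X \cap \{P = Q = 0\}$ is a Cartier divisor of degree $mj - \delta$ on $X$, and $j(d-j) \leq N\delta$.
\end{lemma}

\begin{proof}
Let $s_0,s_1$ be the sections of $\phi^*\OO(1)$ with $\phi = s_1/s_0$. Let $\mathcal{F}$ be the kernel of the surjection $(s_0,-s_1) \colon \OO_\PP^2 \to \phi^*\OO(1)$. It is locally free of rank $2$, because $X$ is a Cartier divisor.

Let $\rho \colon \PP^2 \to \PP$ be the map raising the coordinates to the powers $a,b,c$. The coordinate ring of $\PP^2$ is a free graded $S$-module of rank $N$. So over $\PP^\circ$, the map $\rho$ is flat of degree $N$, and $\rho_*\OO(i)$ is a sum of sheaves $\OO(j)$ with $j \leq i$. The bundle $\rho^*\mathcal{F}$ is the kernel of a surjection from $\OO^2$ to a line bundle of degree $N\delta$ on a plane curve of degree $d$. It therefore has $c_1 = -d$ and $c_2 = N\delta$.

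Let $i$ be the largest integer less than $d/2$ and put $\mathcal{E} = (\rho^*\mathcal{F})(i)$. The Chern classes of $\mathcal{E}$ satisfy $c_1 \in \{-1,-2\}$ and $c_1^2 - 4c_2 = d^2 - 4N\delta > 0$. Hence $c_2 \leq 0$, and
$$\chi(\mathcal{E}) = 2 + \tfrac12 c_1(c_1+3) - c_2 = 1 - c_2 > 0.$$
Serre duality gives $h^2(\mathcal{E}) = h^0(\mathcal{E}(-c_1-3)) \leq h^0(\mathcal{E})$, so $h^0(\mathcal{E}) > 0$. By the projection formula, $H^0(\PP^\circ,\mathcal{F}(j)) \neq 0$ for some $j < d/2$.

We thus have $P,Q \in S_j$, not both zero, with $Ps_0 = Qs_1$ on $X$. No nonzero form of degree less than $d$ vanishes on the integral curve $X$. So $P$ and $Q$ are both nonzero, and we may cancel their common factors. The resulting degree $j$ is positive because $\phi$ is nonconstant. Since $s_0$ and $s_1$ have no common zero, $(Q,P) = (\tau s_0, \tau s_1)$ for a section $\tau$ of $L^j \otimes \phi^*\OO(-1)$. Its divisor is $X \cap \{P = Q = 0\}$ and has degree $mj - \delta$. B\'ezout's theorem for $\rho^*P$ and $\rho^*Q$ gives $N(mj - \delta) \leq j^2$, which is the stated inequality.
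\end{proof}

Suppose for now that $c > 1$, so that $c > b$. Let $\kappa \leq ab$ be the least integer with $\dim S_\kappa \geq 2$. By minimality, the monomials of degree $\kappa$ are pairwise coprime. Three pairwise coprime monomials of equal degree must be powers of $x$, $y$ and $z$, and then their degree is a multiple of $N$. So $S_\kappa$ has exactly two monomials $\mu_0,\mu_1$. Put $u = \mu_1/\mu_0$.

If $a = 1$, then $\kappa = b$ and the monomials are $x^b$ and $y$. If $a \geq 2$, all three coordinate points are singular. In either case $\mu_0$ and $\mu_1$ have no common zero on $X$. So $u$ defines a morphism $X \to \PP^1$ with $u^*\OO(1) = L^\kappa$, of degree
$$w \coloneqq m\kappa.$$

Let $M$ be the lattice of Laurent monomials of degree zero. Embed it in $\R^2$ by $x^iy^jz^l \mapsto (ai,bj)$. The image has covolume $N$. The degree of the numerator of a point $(s,t) \in M$ in lowest terms is
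$$\|(s,t)\| \coloneqq \max\{|s|,|t|,|s+t|\}.$$
Thus $u$ is a shortest nonzero vector of $M$ for this norm, and $\|u\| = \kappa$. The unit ball has area $3$, so Minkowski's convex body theorem gives
\begin{equation} \label{minkowski}
3\kappa^2 \leq 4N.
\end{equation}

\begin{proposition} \label{uniquepencil}
Suppose that $c > 1$, $r > 0$, and $X$ is not of type {\rm (B)}. Then every finite morphism $\phi \colon X \to \PP^1$ of degree at most $w$ is $u$ followed by an automorphism of $\PP^1$.
\end{proposition}

\begin{proof}
If $mc \leq 4$, then $(d;a,b,c)$ is one of
$$(2;1,1,2),\ (4;1,1,2),\ (3;1,1,3),\ (6;1,2,3),\ (4;1,1,4),\ (12;1,3,4).$$
The last has type (B) and the others have $r \leq 0$. So $mc \geq 5$, whence $4\kappa < d$ and $4Nw < d^2$. Lemma \ref{lifting} gives $\phi = P/Q$ with $P,Q$ coprime of degree $j$, where
\begin{equation} \label{jbound}
\kappa \leq j < d/2, \qquad j(d-j) \leq d\kappa.
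\end{equation}
In particular, $j < 2\kappa$. It is enough to prove that $j = \kappa$.

Suppose $a = 1$, so that $j < 2b$. The only possible monomials of degree $j$ are $x^j$, $x^{j-b}y$ and $x^{j-c}z$. Since $P$ and $Q$ are coprime, $j = b$ or $j = c$. If $j = c$, then \eqref{jbound} gives $m(c-b) \leq c/b < 2$. So $m = 1$ and $c = b+1$, which is type (B) with $e = c$ and $k = 1$. Hence $j = b = \kappa$.

Suppose $a \geq 2$. We claim that $j < \kappa + a$. If not, the second inequality in \eqref{jbound} also holds with $\kappa + a$ in place of $j$, so
\begin{equation} \label{abound}
aN \leq ad \leq (\kappa+a)^2.
\end{equation}
By \eqref{minkowski}, this implies $\sqrt a \leq 2/\sqrt3 + a/\sqrt N$. As $N > a^3$, we get $\sqrt a - 1/\sqrt a < 2/\sqrt3$, so $a = 2$. Then $2/\sqrt N \geq \sqrt2 - 2/\sqrt3 > 1/4$, so $N < 64$. The weights are therefore $(2,3,5)$ with $\kappa = 5$, or $(2,3,7)$ with $\kappa = 6$. Both violate \eqref{abound}, which proves the claim.

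By the claim and the minimality of $\kappa$, no two monomials of degree $j$ share a variable. Since $j < 2ab < N$, there are exactly two of them, and they have no common zero on $X$. The same holds for $P$ and $Q$, which span $S_j$. So $\deg \phi = mj$, and $j = \kappa$.
\end{proof}

Now suppose that $c = 1$, so $X$ is a plane curve of degree $d \geq 4$. By Lemma \ref{lifting}, a finite morphism to $\PP^1$ of degree less than $d$ has $j = 1$ and degree $d-1$, and it is the projection from a smooth point $p \in X$. Every smooth point gives such a morphism. The corresponding bundles $L(-p)$ are pairwise distinct, as $X$ has no morphism of degree $1$ to $\PP^1$. Proposition \ref{uniquepencil} then forces $c' = 1$ too. So for each smooth point $p$ there is a smooth point $p'$ with $L(-p) \cong L'(-p')$. If $L \not\cong L'$, then always $p' \neq p$. For $p_1 \neq p_2$, the divisors $p_1 + p_2'$ and $p_2 + p_1'$ are then distinct and linearly equivalent. They give a morphism of degree at most $2 < d-1$, a contradiction.

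We may therefore assume that $c, c' > 1$. Proposition \ref{uniquepencil} shows that
$$w = w', \qquad L^\kappa \cong L'^{\kappa'}, \qquad u'|_X = \alpha(u|_X) \text{ for some } \alpha \in \mathrm{PGL}_2(\Bbbk).$$
We have $w \geq 2$ because $X \not\cong \PP^1$. If $w = 2$, then $\kappa = 1$, since $\kappa = 2$ and $m = 1$ would give a curve of degree $2c$ in $\PP(1,2,c)$, which has type (B). Likewise $\kappa' = 1$, so $L \cong L'$. From now on, $w \geq 3$.

\medskip
\noindent {\bf Step 2}: Complete $u$ to a basis $u,v$ of $M$. Then $\Bbbk(\PP) = \Bbbk(u,v)$. The restriction of $v$ generates $\Bbbk(X)$ over the subfield $F \coloneqq \Bbbk(u) = \Bbbk(u')$, and $[\Bbbk(X):F] = w$. The same is true of $v'$.

The monomials of degree $d$ are the points of a translate of $M$ lying in the triangle $\Delta$ with vertices $(0,0)$, $(d,0)$, $(0,d)$. Multiplication by $xyz$ identifies the monomials of degree $r$ with the interior lattice points. The integral linear forms on $M$ are $N^{-1}\det(\chi,\cdot)$ for $\chi \in M$, and evaluating at the vertices shows that $\Delta$ has width $m\|\chi\|$ for this form. So $\Delta$ has width at least $w$ for every nonzero integral form.

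Now use the exponents of $u$ and $v$ as horizontal and vertical coordinates. Then $\Delta$ is a lattice triangle, and after a translation its vertices have heights $0 \leq h \leq w$. For $1 \leq i \leq w-1$, let $\ell_i$ be the number of interior lattice points at height $i$. For $t \geq 0$, put
$$I_t = \{i : \ell_i > t\}.$$
Since $\mu_0$ and $\mu_1$ are coprime, the monomials $\nu$ of degree $r - t\kappa$ correspond bijectively to horizontal strings of $t+1$ consecutive interior points, namely $xyz\,\nu\mu_0^{t-j}\mu_1^j$ for $0 \leq j \leq t$. The heights that occur are the elements of $I_t$. Counting strings gives $|I_t| = \dim S_{r-t\kappa} - \dim S_{r-(t+1)\kappa}$.

\begin{lemma} \label{rows}
With $c > 1$ and $w \geq 3$ as above, the following hold:
\begin{enumerate}
    \item each $I_t$ consists of consecutive integers;
    \item if $w \geq 4$, then $2 \leq |I_t| \leq w-2$ for some $t \geq 0$;
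    \item the interior lattice points of $\Delta$ are not collinear.
\end{enumerate}
\end{lemma}

\begin{proof}
If $a = 1$, the rows are indexed by the exponent of $z$, and their sizes are $\lfloor (r-jc)/b \rfloor + 1$ for $0 \leq j \leq w-2$. These numbers are positive because $r - (w-2)c = c-b-1 \geq 0$, and strictly decreasing because $c > b$. All three statements follow.

Let $a \geq 2$. Either $\mu_0$ and $\mu_1$ are both powers of variables and $\kappa \geq ab$, or one involves two variables and $\kappa \geq a+b$. So $w \geq \kappa \geq 5$.

Let $\lambda_i$ be the length of the slice of $\Delta$ at height $i$. Suppose $h > 0$, and place the lowest vertex at the origin. Let the edges there have directions $(\sigma_1,1)$ and $(\sigma_2,1)$, with $\sigma = \sigma_2 - \sigma_1 > 0$. Then $\lambda_i = \sigma i$ for $i \leq h$. After an integral shear, $0 \leq \sigma_2 < 1$. The horizontal width of $\Delta$ is then at most $w\max\{\sigma_2,\sigma\}$. It is also at least $w$, so $\sigma \geq 1$. Thus $\lambda_i$ increases by at least $1$ at each step up to height $h$. By symmetry, it decreases by at least $1$ at each step after height $h$.

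An open interval of length $\lambda > 0$ contains $\lceil \lambda \rceil - 1$ or $\lceil \lambda \rceil$ integers. So for indices at most $h$, we have $\ell_i \leq \ell_{i+1}$ and $\ell_i < \ell_{i+2}$. The reverse inequalities hold for indices at least $h$. This proves (1). It also shows that the sequence $\ell_i$ takes any value at most four times, and at most twice if $h \in \{0,w\}$.

For (2), take $t = \min \ell_i$. This works unless the minimum is attained at least $w-2$ times. That requires $w \leq 6$, so $m = 1$ and $\kappa \leq 6$. If $\mu_0$ and $\mu_1$ are powers of variables, they must then be $x^3$ and $y^2$. In that case $\Delta$ has a horizontal edge, so the minimum is attained at most twice, whereas $w-2 = 4$. Otherwise the weights are $(2,3,5)$, with $w = 5$ and $r = 20$. Here $|I_2| = \dim S_{10} - \dim S_5 = 4-2 = 2$, so (2) holds.

Finally, two rows are nonempty by (2). One of $\lambda_3,\lambda_{w-3}$ is at least $3$, so some row has two points. This proves (3).
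\end{proof}

Write $F[v]_{\leq s} \subset \Bbbk(X)$ for the $F$-span of $1,v,\ldots,v^s$. The line bundle
$$\omega_X \otimes L^{-t\kappa} \cong \omega_X \otimes L'^{-t\kappa'}$$
has space of sections $S_{r-t\kappa}$, and also $S'_{r'-t\kappa'}$. Consider the $F$-span of these sections in the generic fiber. By Lemma \ref{rows}(1), it is $F[v]_{\leq s}$ in a suitable trivialization, where $s = |I_t| - 1 \leq w-2$. The same holds for $X'$. Comparing dimensions gives $|I_t| = |I_t'|$, and
\begin{equation} \label{spans}
F[v]_{\leq s} = \theta \cdot F[v']_{\leq s} \quad \text{for some } \theta \in \Bbbk(X)^*.
\end{equation}
The next lemma is an algebraic form of the classical fact that $s+3$ points determine a rational normal curve in $\PP^s$. It does not require $\Bbbk(X)/F$ to be separable.

\begin{lemma} \label{mobius}
There is an element $\gamma \in \mathrm{PGL}_2(F)$ with $v' = \gamma(v)$ in $\Bbbk(X)$.
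\end{lemma}

\begin{proof}
If $w = 3$, then $1,v,v',vv'$ are linearly dependent over $F$. Since $v,v' \notin F$, solving the relation for $v'$ gives $\gamma$.

If $w \geq 4$, then \eqref{spans} holds for some $s$ with $1 \leq s \leq w-3$, by Lemma \ref{rows}(2). The subspace $H = \theta F[v']_{\leq s-1}$ is a hyperplane in $F[v]_{\leq s}$, and $v'H \subset F[v]_{\leq s}$. As $H$ meets $F[v]_{\leq 1}$ non-trivially, we can write $v' = P(v)/Q(v)$ for coprime polynomials over $F$ with $\deg Q \leq 1$ and $D \coloneqq \deg P \leq s$. It remains to show that $D \leq 1$.

Suppose $D \geq 2$ and put $j = s+2-D \leq s$. The space $H \cap F[v]_{\leq j}$ has dimension at least $j$. For $G(v)$ in this space, write $v'G(v) = G_1(v)$ with $\deg G_1 \leq s$. The polynomial $PG - QG_1$ vanishes at $v$ and has degree at most $s+2 < w$, so it is zero. Hence $G = QG_2$ and $G_1 = PG_2$, where $\deg G_2 \leq s-D$. Such polynomials $G_2$ form a space of dimension $j-1$, a contradiction.
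\end{proof}

The formulas $u' = \alpha(u)$ and $v' = \gamma(v)$ define a birational map $\Phi \colon \PP \dashrightarrow \PP'$. It is defined at the generic point of $X$ and restricts to the identity of $X$.

Fix a basis of $H^0(X,\omega_X)$. It gives bases of $S_r$ and $S'_{r'}$, and hence rational maps $\psi$ and $\psi'$ from $\PP$ and $\PP'$ to the same projective space, which agree on $X$. They are generically finite onto their images by Lemma \ref{rows}(3). We claim that
\begin{equation} \label{adjoint}
\psi = \psi' \circ \Phi.
\end{equation}
Put $s = |I_0| - 1 \leq w-2$. After rescaling, the components $P_i$ of $\psi$ are polynomials in $v$ over $F$ which span all polynomials of degree at most $s$. Substituting $\gamma(v)$ and clearing denominators preserves this property, so it also holds for the components $Q_i$ of $\psi' \circ \Phi$. On $X$ we have $Q_i(v) = \theta P_i(v)$ for some $\theta \in \Bbbk(X)^*$. Multiplication by $\theta$ then preserves $F[v]_{\leq s}$. In particular, $\theta$ is a polynomial in $v$ of some degree $D \leq s$. If $D \geq 1$, then $\theta v^{s+1-D}$ has degree $s+1 < w$, so it is not in $F[v]_{\leq s}$, which is absurd. Thus $\theta \in F$. Since the degrees are less than $w$, the equations $Q_i = \theta P_i$ hold as polynomial identities. This proves \eqref{adjoint}.

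\medskip
\noindent {\bf Step 3}: Let $\pi \colon Y \to \PP$ be the minimal resolution. It is a toric surface containing $X$. An irreducible curve $E \subset Y$ has $X \cdot E = 0$ if it is $\pi$-exceptional, and $X \cdot E = m \deg \pi(E) > 0$ otherwise. Since $Y$ is rational, $H^0(Y,K_Y+X) \cong H^0(X,\omega_X)$, so $\psi$ is the map given by $|K_Y+X|$.

The effective divisor $K_Y+X$ is nef. Indeed, a curve $E$ on which it is negative has $E^2 < 0$ and $K_Y \cdot E < -X \cdot E \leq 0$. It would be a $(-1)$-curve with $X \cdot E = 0$, contrary to the minimality of $\pi$. Nef line bundles on a complete toric surface are globally generated \cite[Section 3.4]{Fulton}, so $\psi$ is a morphism on $Y$. Likewise, $\psi'$ is a morphism on $Y'$.

Identify $\Bbbk(Y)$ with $\Bbbk(Y')$ by $\Phi$. By \eqref{adjoint}, $\psi$ and $\psi'$ have the same image. Normalize this image in $\Bbbk(Y)$ and let $Z$ be the minimal resolution of the resulting surface. Both $Y$ and $Y'$ are resolutions of that surface, so there are birational morphisms $\beta \colon Y \to Z$ and $\beta' \colon Y' \to Z$ with $\beta = \beta' \circ \Phi$. Their restrictions to $X$ agree at the generic point, and hence everywhere.

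\begin{lemma} \label{descends}
The line bundle $L$ is the pullback of a line bundle on $Z$ under $\beta|_X$.
\end{lemma}

\begin{proof}
The bundle $\OO(1)$ on $\PP^\circ$ extends to the smooth surface $Y$, so we may assume that $\beta$ is not an isomorphism. A curve $E$ contracted by $\beta$ has $E^2 < 0$ and $K_Y \cdot E = -X \cdot E \leq 0$. It is thus either a $\pi$-exceptional $(-2)$-curve or a $(-1)$-curve with $X \cdot E = 1$. Every connected component of the exceptional locus of $\beta$ contains a curve of the second kind. The existence of such a curve $E$ forces $m = a = 1$. Then $b \geq 2$ because $r > 0$, so $E$ must be the strict transform of $\{x = 0\}$. In particular, the exceptional locus is connected and $\OO_Y(E)|_X \cong L$.

The plane $\PP(1,b,c)$ has two singular points, of types $\frac1b(1,c)$ and $\frac1c(1,b)$. Each is resolved by a chain of smooth rational curves, and $E$ meets each chain once, transversally, in an end component. The first chain consists entirely of $(-2)$-curves exactly when $b$ divides $c+1$, and the second exactly when $c$ divides $b+1$ \cite[Section 2.6]{Fulton}. Since $X$ is not of type (B), each chain has a component which $\beta$ does not contract.

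The two components $D_1,D_2$ adjacent to $E$ cannot both be contracted, since we would then have $(D_1 + 2E + D_2)^2 = 0$. So the exceptional locus of $\beta$ is $E \cup E_1 \cup \cdots \cup E_s$, where $s \geq 0$ and $E_1,\ldots,E_s$ are the first $s$ components of one chain, counted from $E$. That chain has a further component $E_{s+1}$. The divisor
$$B = E + E_1 + \cdots + E_s + E_{s+1}$$
has intersection number zero with each of $E,E_1,\ldots,E_s$, so it is pulled back from $Z$. The $E_i$ are disjoint from $X$, so $\OO_Y(B)|_X \cong L$.
\end{proof}

Since $\beta|_X = \beta'|_X$, the lemma shows that $L$ extends to $Y'$, and thus to $\PP'^\circ$. So $L$ is a power of $L'$. By symmetry, $L'$ is a power of $L$. Both have positive degree, so $L \cong L'$. This finishes the proof of Theorem \ref{curvetheorem}.
\end{proof}

The theorem also accounts for the curves of type (B). Let $X \subset \PP(1,e,ke-1)$ be such a curve, where $x,y,z$ now have weights $1,e,ke-1$. Then $L = \OO_X(p_X)$, where $p_X$ is the unique point of $X$ with $x = 0$. The subring of $S$ in degrees divisible by $e$ is generated by
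$$y_0 = x^e, \qquad y_1 = y, \qquad y_2 = xz, \qquad y_3 = z^e,$$
with the single relation $y_2^e = y_0y_3$. Since $X$ avoids $(0:0:1)$, its equation has the form $y_3 = G(y_0,y_1,y_2)$. Eliminating $y_3$ and dividing degrees by $e$ identifies $X$ with
$$\overline{X} = \{y_2^e = y_0G(y_0,y_1,y_2)\} \subset \PP(1,1,k).$$
This is a well-formed curve of degree $ke$ which is not of type (B), and $p_X$ becomes $(0:1:0)$. For curves not of type (B), put $\overline{X} = X$.

\begin{corollary} \label{allcurves}
Let $g \colon X' \to X$ be an isomorphism of well-formed integral weighted plane curves of arithmetic genus at least $2$. Then the induced map $\overline{X'} \to \overline{X}$ is linear. The map $g$ itself is linear if and only if neither curve has type {\rm (B)}, or both do and $g(p_{X'}) = p_X$. In particular, $\Aut(X) = \Lin(\overline{X})$, and in type {\rm (B)} the subgroup $\Lin(X)$ is the stabilizer of $p_X$.
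\end{corollary}

\begin{proof}
The first assertion is Theorem \ref{curvetheorem}. A linear isomorphism preserves the weights and degree, and hence the type. In type (B), $p_X$ is the only member of $|L|$, so the rest follows from Lemma \ref{criterion}.
\end{proof}

\begin{example} \label{typeBexample}
Over $\C$, each family of type (B) contains the well-formed quasismooth curve
$$X = \{z^e = y(x^{e(ke-2)} + y^{ke-2})\}, \quad \text{with} \quad \overline{X} = \{y_2^e = y_0y_1(y_0^{ke-2} + y_1^{ke-2})\}.$$
Exchanging $y_0$ and $y_1$ moves $p_X$, so it is a non-linear automorphism of $X$. The two embeddings in \cite[Examples 2.6 and 2.7]{Esser} are $X$ and $\overline{X}$ for $e = 2$ and for $(e,k) = (4,1)$, respectively.
\end{example}

\section{Automorphisms of K3 Hypersurfaces} \label{K3}

In this section $\Bbbk = \C$. The well-formed quasismooth surfaces of type (A) form Reid's $95$ families \cite[13.3]{IF}. Quartic surfaces with non-linear automorphisms are classical \cite{MM}. We show that all the families behave alike, by an argument which does not use the list.

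\begin{theorem} \label{K3theorem}
Let $d = a_0+a_1+a_2+a_3$, and suppose that the open set $\mathcal{U} \subset S_d$ of equations of well-formed quasismooth surfaces $X \subset \PP(a_0,a_1,a_2,a_3)$ is nonempty.
\begin{enumerate}
    \item If $X$ is very general, then every isomorphism $X' \to X$ is linear, where $X'$ is any well-formed quasismooth weighted complete intersection which is not a linear cone.
    \item The surfaces $X$ which have an automorphism with no linear positive power are dense in $\mathcal{U}$ for the analytic topology.
\end{enumerate}
\end{theorem}

\begin{remark}
Oguiso \cite{Oguiso} proved that surfaces with infinite automorphism group are dense in non-trivial families of smooth projective K3 surfaces. This does not give (2), because an automorphism of the resolution of $X$ need not preserve the exceptional curves. We adapt the construction of automorphisms in Picard rank two from \cite[Section 7]{PSS}, using a congruence condition to control the projections of all $(-2)$-classes.
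\end{remark}

\begin{proof}[Proof of Theorem \ref{K3theorem}]
Let $X = \{f = 0\}$ with $f \in \mathcal{U}$. It has quotient singularities, $\omega_X \cong \OO_X$ and $H^1(X,\OO_X) = 0$. So its singularities are Du Val and its minimal resolution $\widetilde{X}$ is a K3 surface. Let $\Lambda = H^2(\widetilde{X},\Z)$, and let $\Lambda_0 \subset \Lambda$ be the negative definite root lattice spanned by the exceptional curves. Pullback identifies $H^2(X,\Q)$ with $\Lambda_0^\perp \otimes \Q$. Let $h$ be the class of $\OO_X(1)$, so that $h^2 = d/(a_0a_1a_2a_3)$, and let $V = h^\perp \subset H^2(X,\Q)$.

The spaces $V$ form a variation of Hodge structure over $\mathcal{U}$. We use the weighted version of Griffiths's residue theorem \cite{Steenbrink,BC}. Let $\Omega$ be the contraction of $dx_0 \wedge \cdots \wedge dx_3$ with the weighted Euler vector field, and let $J$ be the ideal generated by the partial derivatives of $f$. The theorem says that $\Res(\Omega/f)$ spans $V^{2,0}$, and that $G \mapsto \Res(G\Omega/f^2)$ induces an isomorphism $(S/J)_d \to F^1V_\C/F^2V_\C$.

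\begin{lemma} \label{periods}
The space $V$ has signature $(2,s)$ with $s \geq 1$. On a small ball in $\mathcal{U}$, the period map to
$$\mathcal{D} = \{[\omega] \in \PP(V_\C) : \omega^2 = 0,\ \omega \cdot \overline{\omega} > 0\}$$
is a submersion.
\end{lemma}

\begin{proof}
The derivative of $\Res(\Omega/f)$ in the direction $G \in S_d$ is $-\Res(G\Omega/f^2)$, which proves the second statement. For the first, the signature is $(2,s)$ with
$$s = \dim (S/J)_d \geq \dim S_d - \sum_i \dim S_{a_i}.$$
Count the monomials of degree $d$ by the variables they involve. One involves all four. Those which omit exactly $x_i$ are the products $\mu \prod_{j \neq i} x_j$, where $\mu \neq x_i$ is a monomial of degree $a_i$. There are $\dim S_{a_i} - 1$ of these. Finally, the partial derivatives of $f$ do not all vanish at the $i$th coordinate point, so $f$ contains a monomial $x_i^l$ or $x_i^lx_j$ with $j \neq i$. Here $l \geq 2$, since $d$ exceeds the sum of any two of the four weights. This gives four distinct monomials in at most two variables. Altogether, $\dim S_d \geq 1 + \sum_i \dim S_{a_i}$.
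\end{proof}

Since $\dim V \geq 3$, the domain $\mathcal{D}$ is open in an irreducible quadric which spans $\PP(V_\C)$. By the lemma, the period of a very general $X$ is orthogonal to no nonzero vector of $V$. Then the class group $\operatorname{Cl}(X) = \Pic(\widetilde{X})/\Lambda_0$ has rank one. Condition (1) of Theorem \ref{higher} therefore holds for every $X'$, which proves (1).

For (2), fix a small ball in $\mathcal{U}$, with open image $\mathcal{B} \subset \mathcal{D}$. Let $\ell$ be a positive integer divisible by $d\,a_0a_1a_2a_3$ and by the discriminant of every root lattice of rank at most $19$.

\begin{lemma} \label{goodvector}
There is a vector $v \in V$ such that $v^2 < 0$, the hyperplane $v^\perp$ meets $\mathcal{B}$, and no nonzero vector in $\Q h \oplus \Q v$ has square $-j/\ell$ for an integer $j$ with $0 \leq j \leq 2\ell$.
\end{lemma}

\begin{proof}
By Dirichlet's theorem, there are arbitrarily large primes $p \equiv -1 \pmod{8 \cdot (2\ell)!}$. For such a prime, $-1$ is not a square modulo $p$, while every prime up to $2\ell$ is a square by quadratic reciprocity. So $h^2$ is a square in $\Z_p^*$, and $-j/\ell$ is a non-square in $\Z_p^*$ for $1 \leq j \leq 2\ell$.

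Take $p$ large enough that the coefficients in a fixed diagonalization of $V$ are $p$-adic units. Since $\dim V \geq 3$, the form on $V \otimes \Q_p$ is then isotropic, so it represents $p$. The vectors whose square has valuation $1$ thus form a nonempty open subset of $V \otimes \Q_p$.

The vectors $v \in V_\R$ with $v^2 < 0$ and $v^\perp \cap \mathcal{B} \neq \emptyset$ also form a nonempty open set. It is nonempty because $s \geq 1$. It is open because every line near $\R v$ is the image of $\R v$ under an isometry near the identity. By weak approximation, some $v \in V$ lies in both open sets.

For rational $t_1,t_2$, the nonzero terms of $h^2t_1^2 + v^2t_2^2$ have $p$-adic valuations of different parity. So the sum vanishes only if $t_1 = t_2 = 0$. If it is a $p$-adic unit, then it is congruent to $h^2t_1^2$ modulo $p$, and hence is a square. It therefore never equals $-j/\ell$ with $1 \leq j \leq 2\ell$.
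\end{proof}

Choose $[\omega] \in \mathcal{B} \cap v^\perp$ with $\omega^\perp \cap V = \Q v$. If $\dim V = 3$, any point will do, because $\omega$ and $\overline{\omega}$ span $v^\perp$. If $\dim V \geq 4$, a very general point will do, because the quadric in $\PP(v^\perp)$ is irreducible and spans. Let $X$ be a surface in our ball with this period. Then
$$\Pic(\widetilde{X}) \otimes \Q = (\Lambda_0 \otimes \Q) \oplus \Q h \oplus \Q v.$$
Put $\Pi = \Lambda \cap (\Q h \oplus \Q v)$, a lattice of signature $(1,1)$. Let $\mathcal{C} \subset \Pi_\R$ be the component containing $h$ of the set of vectors of positive square.

Let $\delta \in \Pic(\widetilde{X})$ be a {\it root}, meaning that $\delta^2 = -2$. Write $\delta = \delta_0 + \delta_1$ with $\delta_0 \in \Lambda_0 \otimes \Q$ and $\delta_1 \in \Pi_\Q$. The vector $\delta_0$ lies in the dual lattice of $\Lambda_0$, so $\ell\delta_0^2$ is a non-positive integer. Thus $\ell\delta_1^2$ is an integer which is at least $-2\ell$. By Lemma \ref{goodvector}, either $\delta_1 = 0$ or $\delta_1^2 > 0$. In the second case $\delta_1 \in \pm\mathcal{C}$, and the sign is that of $h \cdot \delta$. One of $\pm\delta$ is effective by Riemann--Roch, and $h$ is nef. So a root with $\delta_1 \neq 0$ is effective exactly when $\delta_1 \in \mathcal{C}$.

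The indefinite binary lattice $\Pi$ does not represent zero, so Pell's equation gives it an isometry of infinite order. Some positive power preserves $\mathcal{C}$ and acts trivially on the discriminant group $\Pi^*/\Pi$. This power extends to an isometry $\tau$ of $\Lambda$ which is the identity on $\Pi^\perp$. It fixes $\omega$, so it is a Hodge isometry. It fixes the roots with $\delta_1 = 0$ and preserves $\mathcal{C}$, so it preserves the positive cone and the set of effective roots.

The ample classes on a K3 surface are the classes in the positive cone which are positive on all effective roots. By the global Torelli theorem, a Hodge isometry preserving the ample cone is induced by an automorphism (see \cite[Chapters 7 and 8]{Huybrechts} for both facts). So $\tau$ comes from an automorphism of $\widetilde{X}$. This automorphism fixes the class of every exceptional curve, so it preserves each of these curves and descends to $X$.

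Finally, an isometry of $\Pi$ which fixes $h$ has order at most $2$. So no positive power of $\tau$ fixes $h$, whereas every linear automorphism does. Since the ball was arbitrary, this proves (2).
\end{proof}

\end{document}
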